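\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{assumption}{Assumption}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}

\title{Sharp Heavy-Traffic Approximations for Many-Server Queues with Dependent Service and Patience Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $M/GI/n+GI$ queue when the service and patience times of a customer are dependent, and customers with very short patience bring little work. We approximate the stationary offered wait by an explicit log-concave density $\pi$, and prove that the Kolmogorov error is at most $C\|\pi\|_\infty/\sqrt n$, uniformly in $n$ and in all traffic intensities between $1/2$ and a fixed number larger than $1$. The order of this bound is optimal. We also prove the corresponding process limits. For perfectly correlated exponential times, the queue at critical load is of order $n^{2/3}$ and has a non-Gaussian limit, and the fluctuations about the $n^{3/4}$ limit of Yu and Perry are Gaussian and of order $n^{5/8}$. For exponential times joined by a Gaussian copula with any correlation $r>0$, the queue at critical load is of order $n^{2/(4-r^2)+o(1)}$.
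\end{abstract}

\section{Introduction}

Abandonment stabilizes a queue by removing work from it. When customers who need long service are also the more patient ones, those who leave take little work with them, and this effect weakens. Yu and Perry \cite{YP} quantified the weakening in the $M/M_{pc}/n+M_{pc}$ model, where the service time $S$ is a unit exponential and the patience time is $T=S/\theta$. Let $\rho$ be the traffic intensity and suppose that $\sqrt n(1-\rho)\to\beta$. They showed that abandonment disappears from the usual diffusion limit. For $\beta\le0$ they showed that the queue, with space scaled by $n^{3/4}$ and time by $n^{1/4}$, converges to a lower-order fluid (LOF) limit solving
\begin{equation}\label{LOF}
\dot x=-\beta-\theta^2x^2/2,
\end{equation}
and that the stationary queue satisfies $n^{-3/4}Q(\infty)\Ra x^*:=\sqrt{-2\beta}/\theta$.

These results leave three questions. At $\beta=0$ the limit $x^*$ vanishes, so the order of the queue is not identified. For $\beta<0$ the limit is deterministic, so the fluctuations are not identified. Finally, the analysis uses both the exponential marginals and the perfect correlation, although the authors expect the phenomenon to be much more general. In this paper we answer all three questions.

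{\em The Impact of the Dependence.}
To first order, the dependence acts through the function $g(v)=E[S;T\le v]$, the fraction of the work that is lost when the offered wait equals $v$. We assume that $g'(0+)=0$ and impose no parametric form on the law of $(S,T)$. Theorem \ref{ThStat} approximates the stationary offered wait by a density proportional to $\exp\{\Lambda\int_0^v(1-1/\rho-g(x))dx\}$, where $\Lambda\approx2n/E[S^2]$. It is a nonasymptotic bound of Berry--Esseen type, and it comes with a matching lower bound for $\rho\le1$. Theorem \ref{ThProc} gives the process limits, of which \eqref{LOF} is a noiseless special case.

{\em Implications.}
The error in Theorem \ref{ThStat} tends to zero whenever $\rho\to1$ and $\limsup\sqrt n(1-\rho)\le0$. This includes overloads beyond the square-root window. Throughout this range the queue is of larger order than $\sqrt n$, and under a Gaussian copula an arbitrarily small positive correlation is enough for this to happen. Our results do not cover the $\sqrt n$-scale limits for $\beta>0$, or the fluctuations under a fixed overload. We have not tried to minimize the moment assumptions.

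\subsection{Background and Related Literature}

The square-root regime goes back to \cite{HW} and, with abandonment, to \cite{GMR}. A stationary fluid approximation for dependent service and patience times was proposed in \cite{WBP}, and fluid limits for a related partial-service model are proved in \cite{GPF}. The recent preprint \cite{SFDE} obtains a stochastic functional differential equation as the diffusion limit of a positively dependent model, with the Halfin--Whitt diffusion as an extreme case. Our concern is with the scales above $\sqrt n$.

When $S$ is exponential and independent of $T$, our density is the exact conditional density of a positive offered wait, found in \cite{BH}. Its asymptotics, including patience densities that vanish at the origin, are studied in \cite{ZM}. Diffusion limits under joint space and time scaling, for overloaded systems with independent and long patience, appear in \cite{He}. Load-uniform bounds by Stein's method were obtained for Markovian many-server queues in \cite{BDF} and for the $M/GI/1+GI$ queue in \cite{HG}.

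Our balance equation \eqref{bal} is an analogue, for waiting times and dependent primitives, of Reed's equation for the $G/GI/N$ queue \cite{Reed}. Like Reed, we analyze it with the renewal measure. The use of a stationary generator identity follows \cite{BDF,HG}. The smoothing variable $\eta$ and the use of concentration bounds are adapted from the zero-bias and concentration-inequality versions of Stein's method \cite{CGS}.

\subsection{Notation}

We write $\EE$ and $\PP$ for integration over a generic pair $(S,T)$, with all other variables held fixed. The Kolmogorov distance is $d_K(X,Y)=\sup_z|P(X\le z)-P(Y\le z)|$, and $\Ra$ denotes weak convergence, in the $J_1$ topology for processes. For a measure $\kappa$ on $\RR_+$ we put $\kappa*\varphi(u)=\int\varphi(u-y)\kappa(dy)$. Positive constants $c,C$ may change from line to line, and never depend on $n$ or $\rho$.

\subsection{Organization}

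Section \ref{secModel} describes the model and Section \ref{secMain} states the results. Section \ref{secRep} develops the sample-path representation. The main results are proved in Section \ref{secProofs}, using three propositions whose proofs are deferred to Section \ref{secSupport}.

\section{The Model}\label{secModel}

Customers arrive to $n$ servers according to a Poisson process with rate $\lambda=\rho n$, and are served in order of arrival. They carry i.i.d.\ pairs $(S,T)\in(0,\infty)^2$ of service and patience times, independent of the arrival times, with $E[S]=1$. Let $V(t)$ be the right-continuous offered wait. A customer arriving at time $s$ enters service at $s+V(s-)$ if $T>V(s-)$, and otherwise abandons at $s+T$. Let $Q(t)$ be the number of customers waiting, and set
\[
g(v)=E[S;T\le v],\qquad g_2(v)=E[S^2;T\le v],\qquad q(v)=E[v\wedge T].
\]
The following assumption is in force throughout.

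\begin{assumption}\label{Ass}
\begin{itemize}
\item[(i)] $E[S^5+T^2]<\infty$, and the law $G$ of $S$ is spread out: some convolution power of $G$ has a nonzero absolutely continuous component.
\item[(ii)] $P(T\le v)>0$ for all $v>0$. For $v$ near $0$, $T$ has a bounded density $f(v)$, and $E[S^5\mid T=v]\le CE[S\mid T=v]$.
\item[(iii)] $g'(v)=f(v)E[S\mid T=v]\to0$ as $v\downarrow0$.
\end{itemize}
\end{assumption}

Condition (iii) is the structural one. By Jensen's inequality for the size-biased conditional law, (ii) implies that $g_2'\le Cg'$ near $0$.

\subsection{Preliminary: Stationarity}

As in \cite{YP}, the system is dominated by the infinite-server queue with service times $S+T$. That queue empties infinitely often in both time directions. Starting our system afresh at those instants defines a stationary version on $\RR$, adapted to the filtration $(\cF_t)$ of the marked arrivals. Its marginals $V(\infty)$ and $Q(\infty)$ are also the limiting distributions.

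\section{Main Results}\label{secMain}

\subsection{The Stationary Distribution}

For $\rho$ not much larger than $1$, define
\[
a(v)=1-\frac1\rho-g(v),\qquad v^*=\inf\{v\ge0:a(v)\le0\},\qquad
\Lambda=\frac{2(\lambda\wedge n)}{E[S^2;T>v^*]}.
\]
Let $U$ have the probability density
\begin{equation}\label{pi}
\pi(v)=\frac1b\exp\Big\{\Lambda\int_{v^*}^va(x)\,dx\Big\},\qquad v\ge0,
\end{equation}
where $b$ is the normalizing constant. Since $a$ is nonincreasing, $\pi$ is log-concave with mode $v^*$, and $b=1/\|\pi\|_\infty$ measures its width.

\begin{theorem}\label{ThStat}
There are $\epsilon_0,c,C>0$, depending only on the law of $(S,T)$, such that the following hold for all $n\ge1$ and $\rho\in[1/2,1+\epsilon_0]$.
\begin{itemize}
\item[(a)] $\displaystyle d_K(V(\infty),U)+d_K(Q(\infty),\lambda q(U))\le\frac C{\sqrt n\,b}$.
\item[(b)] If $\rho\le1$ and $\sqrt n\,b\ge C$, then $\displaystyle d_K(V(\infty),U)\ge P(V(\infty)=0)\ge\frac c{\sqrt n\,b}$.
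\item[(c)] If $\sqrt n\,b\ge C$, then $\int_0^\infty|P(V(\infty)\le z)-P(U\le z)|\,dz\le Cn^{-1/2}\log(\sqrt n\,b)$. Consequently $|E[Q(\infty)]-\lambda E[q(U)]|\le C\sqrt n\log(\sqrt n\,b)$.
\end{itemize}
\end{theorem}

If instead of (iii) the function $g'$ is bounded away from zero near $0$, then $b=O(n^{-1/2})$ and (a) is trivial. We do not know whether the logarithm in (c) is needed.

\begin{coro}\label{CorOrder}
If $\rho\to1$ and $\limsup\sqrt n(1-\rho)\le0$, then $\sqrt n\,b\to\infty$, and both $Q(\infty)/(n(v^*+b))$ and its reciprocal are $O_P(1)$. In particular, $Q(\infty)/\sqrt n\Ra\infty$.
\end{coro}

For the $M/M_{pc}/n+M_{pc}$ model with $\beta=0$, the last assertion is conjectured in the arXiv version of \cite{YP}, and proved there for $\theta<1$.

\subsection{Process Limits}

Now start the system at time $0$, in a state independent of later arrivals. Let $W_i$ be the time at which server $i$ would become idle if nobody arrived after time $0$, so that $V(0)=\min_iW_i$. The deviation of this state from equilibrium is measured by
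\[
D(x)=\lambda^{-1}\#\{i:W_i>V(0)+x\}-\EE[(S-x)^+;T>V(0)],\qquad x\ge0.
\]
Consider a sequence of systems with $\rho\to1$, and write $a_n$ for $a$. Choose a centering $v_n\to0$, a spatial scale $d_n\to0$ and a time scale $t_n\to\infty$. We suppose either that $v_n\equiv0$, and then put $\mathcal X=\RR_+$, or that $v_n/d_n\to\infty$, and then put $\mathcal X=\RR$.

\begin{theorem}\label{ThProc}
Assume that
\[
\frac{t_nE[S^2]}{nd_n^2}\to\sigma^2\in[0,\infty),\qquad
\frac{t_n}{d_n}\,a_n(v_n+d_nx)\to\bar a(x)\quad\text{locally uniformly on }\mathcal X,
\]
that $(V(0)-v_n)/d_n\Ra\widehat V(0)$, and that $\sup_x\big(|D(x)|+|\int_0^xD|\big)=o_P(d_n)$. Then $(V(t_n\cdot)-v_n)/d_n\Ra\widehat V$, where $\widehat V$ is the unique solution of
\[
d\widehat V=\bar a(\widehat V)\,dt+\sigma\,dB+dL.
\]
Here $B$ is a standard Brownian motion independent of $\widehat V(0)$, and $L$ is the reflection term at $0$ if $\mathcal X=\RR_+$ and vanishes otherwise. On compact subsets of $(0,\infty)$, the process $(Q(t_n\cdot)-\lambda q(v_n))/(nd_n)$ has the same limit.
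\end{theorem}

\subsection{Perfect and Partial Correlation}

\begin{coro}\label{CorPC}
Let $S$ be a unit exponential and $T=S/\theta$, and let $\rho\to1$.
\begin{itemize}
\item[(i)] If $n^{2/3}(1-\rho)\to\infty$ and $\sqrt n(1-\rho)\to0$, then $(1-\rho)Q(\infty)$ converges weakly to a unit exponential.
\item[(ii)] If $n^{2/3}(1-\rho)\to\gamma\in\RR$, then $n^{-2/3}Q(\infty)$ converges weakly to the density proportional to $\exp(-\gamma x-\theta^2x^3/6)$ on $\RR_+$.
\item[(iii)] If $n^{2/3}(1-\rho)\to-\infty$, then $Q(\infty)$ is asymptotically normal with mean $\lambda q(v^*)$ and variance $n/(\theta\sqrt{2(\rho-1)})$. In particular, for $\rho=1-\beta/\sqrt n$ with $\beta<0$,
\[
n^{-5/8}\big(Q(\infty)-x^*n^{3/4}\big)\Ra N\big(0,\,1/(\theta^2x^*)\big).
\]
\end{itemize}
At $\rho=1$, both $d_K(V(\infty),U)$ and $P(V(\infty)=0)$ are of exact order $n^{-1/6}$.
\end{coro}

For this model, Theorem \ref{ThProc} with $(v_n,d_n,t_n)=(0,n^{-1/4},n^{1/4})$ gives \eqref{LOF} when $\beta\le0$. In case (ii), the choice $(0,n^{-1/3},n^{1/3})$ gives the reflected diffusion
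\[
d\widehat V=-(\gamma+\theta^2\widehat V^2/2)\,dt+\sqrt2\,dB+dL.
\]
In case (iii), the choice $(v^*,(ng'(v^*))^{-1/2},1/g'(v^*))$ gives $d\widehat V=-\widehat V\,dt+\sqrt2\,dB$.

\begin{coro}\label{CorGauss}
Let $S$ and $T$ be exponential, joined by a Gaussian copula with correlation $r\in(0,1)$. Then Assumption \ref{Ass} holds, and
\[
\frac{\log Q(\infty)}{\log n}\Ra
\begin{cases}2/(4-r^2)&\text{if }\rho=1,\\ (2+r^2)/4&\text{if }\sqrt n(1-\rho)\to\beta<0.\end{cases}
\]
\end{coro}

\section{Sample-Path Representation}\label{secRep}

We treat the stationary system and the system started at time $0$ together. In the latter, set $V(s)=V(0)$ for $s<0$. The function $\phi(s)=s+V(s)$ is nondecreasing. Define
\[
\tau(u)=\inf\{s:\phi(s)>u\},\qquad h(u)=u-\tau(u).
\]
The process $h\ge0$ is right-continuous and satisfies $h(u+x)\le h(u)+x$ for $x\ge0$. For $y>0$, and $u\ge y$ in the nonstationary case,
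\begin{equation}\label{hV}
h(u)\ge y\iff V(u-y)>y.
\end{equation}
Thus $\tau(u)$ is a stopping time, and in steady state $h(u)$ has the law of $V(\infty)$.

The customers waiting at time $u$ are those who arrived in $(\tau(u),u]$ and have not abandoned. (In the nonstationary case this holds for $u\ge V(0)$.) By the strong Markov property, in steady state,
\begin{equation}\label{Qpois}
\text{given $h(u)$, \ $Q(u)$ is Poisson with mean $\lambda q(h(u))$.}
\end{equation}
Let $I(u)$ be the number of idle servers divided by $\lambda$, with $I=0$ before time $0$ in the nonstationary case. Then $Ih=0$.

\subsection{A Martingale Representation}

Let $\xi$ be the compensated Poisson measure of the points $(s,S,T)$, divided by $\lambda$. It is restricted to $s>0$ in the nonstationary case. For a nonnegative predictable process $v(\cdot)$ define
\begin{align*}
M_v(u)&=\int1\{T>v(s),\ s+v(s)\le u<s+v(s)+S\}\,d\xi,\\
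Y_v(u)&=\int1\{T>v(s),\ s\le u\}\,\big(S\wedge(s+v(s)+S-u)^+\big)\,d\xi,\\
N_v(u)-N_v(u')&=\int1\{T>v(s),\ u'<s\le u\}\,S\,d\xi,\qquad N_v(0)=0.
\end{align*}
We use $Y_v$ and $N_v$ only for $v\le1$, in which case Fubini's theorem gives
\begin{equation}\label{YNM}
dY_v=dN_v-M_v\,du.
\end{equation}
Write $M$ for $M_v$ with $v(s)=V(s-)$.

We use Kunita's inequality \cite[Theorem 4.4.23]{App} in the following form. If $F$ is predictable, vanishes for $s\le s_0$, and is dominated by a deterministic $\bar F$, then for $p\ge2$,
\begin{equation}\label{Kun}
E\Big[\sup_t\Big|\int_{s\le t}F\,d\xi\Big|^p\,\Big|\,\cF_{s_0}\Big]\le C_p\Big\{\Big(\frac1n\int\EE[\bar F^2]\,ds\Big)^{p/2}+n^{1-p}\int\EE[\bar F^p]\,ds\Big\}.
\end{equation}
If $\bar F\le K$, the $p$th root of the right side is at most $C_p\{(n^{-1}\int\EE[\bar F^2]ds)^{1/2}+K/n\}$.

For $u'<u$ and $y>0$ we have
\begin{equation}\label{chain}
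\int_{\tau(u')}^{\tau(u)}1\{V(s)<y\}\,ds=\int_{u'}^u1\{h(r)<y\}\,dr-h(u)\wedge y+h(u')\wedge y.
\end{equation}
To see this, follow the completed graph $\{(s,r)\}$ of $\phi$ from $(\tau(u'),u')$ to $(\tau(u),u)$. On this Lipschitz curve, $x=r-s$ equals $V(s)$ for $ds$-almost every point and $h(r)$ for $dr$-almost every point. Now integrate $d(x\wedge y)=1\{x<y\}(dr-ds)$.

In steady state, the number in service at time $u$, divided by $\lambda$, is
\[
\frac1\rho-I(u)=M(u)+\EE\int_{\tau(u-S)}^{\tau(u)}1\{V(s)<T\}\,ds.
\]
Applying \eqref{chain} gives the {\em balance equation}
\begin{equation}\label{bal}
\EE\big[h(u)\wedge T-h(u-S)\wedge T\big]=a(0)-\ell(u)+I(u)+e(u),\qquad
\ell(u):=\EE\int_0^S1\{T\le h(u-x)\}\,dx,
\end{equation}
with $e=M$. For the system started at time $0$, the same count gives \eqref{bal} for $u\ge V(0)$ with $e(u)=M(u)+D(u-V(0))$. For $u<V(0)$ we have $h(u)=V(0)$, and \eqref{bal} holds with $e(u)=-a(V(0))$.

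The next proposition reduces \eqref{bal} to a one-dimensional equation. Put
\[
\Theta(u)=\EE\int_0^S\big[h(u-y)\wedge T+(S-y)1\{T>h(u-y)\}\big]\,dy,
\]
and let $\Psi(v)$ be the value of $\Theta$ when $h\equiv v$. Near $0$,
\begin{equation}\label{Psi}
\Psi'=1-g-g_2'/2.
\end{equation}

\begin{prop}\label{PropCollapse}
There are $\bar v\in(0,1]$ and a measure $\kappa$ on $\RR_+$ with $\int(1+y)\kappa(dy)<\infty$, depending only on the law of $(S,T)$, with the following property. If Borel functions $h,I,e$ satisfy \eqref{bal} on $(-\infty,u_1]$, with $0\le h\le\bar v$, $I\ge0$ and $Ih=0$, then $\Theta$ is absolutely continuous there, and
\[
\Theta'=a(h)+I+e\quad\text{a.e.},\qquad I+|\Theta-\Psi(h)|\le\kappa*(|a(h)|+|e|).
\]
\end{prop}

We take $\bar v$ so small that Assumption \ref{Ass}(ii) holds and $g'\le1$ on $[0,\bar v]$, and that $g(\bar v)$ and $P(T\le\bar v)$ are at most $1/2$.

\section{Proofs of Main Results}\label{secProofs}

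\subsection{Proof of Theorem \ref{ThStat}}

We work in the stationary system, and a process without an argument is evaluated at time $0$. We first truncate $h$, using the following result.

\begin{prop}\label{PropTail}
For each $v_1>0$ there are $\epsilon_0>0$ and $n_0$ such that
\[
P(h>v_1)+E[((h-v_1)^+)^2]\le n^{-6}\qquad\text{for $n\ge n_0$ and $\rho\in[1/2,1+\epsilon_0]$}.
\]
\end{prop}

Let $v_1\in(0,\bar v]$ be a level to be fixed in Step 3. Until then, constants do not depend on $v_1$, although $\epsilon_0$ and $n_0$ do. We also require $\epsilon_0\le g(v_1/2)/2$. Then $v^*\le v_1/2$, $\Lambda\asymp n$, and $a\le-g(v_1/2)/2$ on $[v_1/2,\infty)$. In particular $b$ is bounded. Since (a) is trivial for bounded $\sqrt n\,b$, we may assume that $\sqrt n\,b$, and hence $n$, is large.

Let $b_1$ be the length of the interval $J^*=\{\pi\ge\pi(v^*)/\mathrm e\}$, which lies in $[0,v_1]$. Concavity of $\log\pi$, whose derivative is $\Lambda a$, gives
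\begin{equation}\label{logc}
\begin{gathered}
b/2\le b_1\le\mathrm eb,\qquad\Lambda|a|\le3/b_1\ \text{ on the middle third of }J^*,\\
\Lambda|a(x)|\ge1/b_1\ \text{ and }\ \pi(x)\le b^{-1}\mathrm e^{-|x-v^*|/b_1}\quad\text{if }x\ge0,\ |x-v^*|>b_1.
\end{gathered}
\end{equation}
If $a(0)<0$, then $|a|\ge|a(0)|$ everywhere. So \eqref{logc} shows that $a(0)\ge-n^{-1/2}$ once $\sqrt n\,b$ is large. Note also that $|g(x)-g(v^*)|\le|a(x)|$.

Put $H=h\wedge v_1$ and $v(s)=V(s-)\wedge v_1$. By stationarity, $E[(M-M_v)^2]\le2P(V>v_1)/\lambda$. Together with Proposition \ref{PropTail}, this shows that $H$ satisfies \eqref{bal} with $e=M_v+\omega$, where $\omega$ is stationary and $\|\omega\|_2\le n^{-2}$.

Build $\Theta$ from $H$, let $p_*=1-g(v^*)$ and $m_*=E[S^2;T>v^*]/2$, and note that $\Lambda=\lambda p_*/m_*$. Define the stationary adapted process
\[
X^\circ(u)=v^*+\big(\Theta(u)+Y_v(u)-\Psi(v^*)\big)/p_*.
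\]
By Proposition \ref{PropCollapse} and \eqref{YNM},
\begin{equation}\label{dX}
p_*\,dX^\circ=(a(H)+I+\omega)\,du+dN_v.
\end{equation}
Let $\eta$ be independent of the system, with $\lambda p_*\eta$ having density $\EE[(S-y)^+;T>v^*]/m_*$ on $\RR_+$. Set $X(u)=X^\circ(u)+\eta$, and
\begin{gather*}
A=|a(H)|+I,\qquad\Delta=A+|X-H|+\eta,\qquad\mathcal D=nE[A\Delta],\\
\mu=\sqrt n\,E[A]+n^{-1/2},\qquad\alpha^2=nE[a(H)^2],\qquad\bar\mu=\mu+\alpha^2.
\end{gather*}
Let $J$ be the closed interval with endpoints $H$ and $X$, and let $J_r=[X-r,X+r]$.

The length of $J$ is correlated with its position. The next proposition shows that this correlation costs only a constant factor.

\begin{prop}\label{PropDec}
There are an event $\cG$ and a random variable $Z\ge1$ with the following properties.
\begin{itemize}
\item[(a)] $\Delta\le CZ/\sqrt n$ on $\cG$, and $P(\cG^c)+nE[\Delta^2;\cG^c]\le C\bar\mu$.
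\item[(b)] Let $\Gamma$ be a nonnegative measurable function of compact intervals that increases under inclusion. If $E[\Gamma(J_r)]\le Knr^2$ for all $r\ge n^{-1/2}$, then $E[Z^2\Gamma(J);\cG]\le CK$.
\end{itemize}
\end{prop}

\medskip\noindent{\bf Step 1: A Stein identity.}
Let $\psi$ be Lipschitz. Apply the change-of-variables formula to an antiderivative of $\psi$ along \eqref{dX}, and use stationarity. The jumps of $X^\circ$ have size $S/(\lambda p_*)$, so
\[
\Lambda E[(a(H)+I+\omega)\psi(X^\circ)]+\frac1{m_*}E\int_0^\infty\EE[(S-y)^+;T>v(0)]\,\psi'\Big(X^\circ+\frac y{\lambda p_*}\Big)dy=0.
\]
Replacing $v(0)$ by $v^*$ changes the kernel by a function of $L^1$ norm $|g_2(v(0))-g_2(v^*)|/2\le C|a(v(0))|$, and $v(0)$ has the law of $H$. Hence
\begin{equation}\label{stein}
\big|E[\psi'(X)]+\Lambda E[(a(H)+I+\omega)\psi(X^\circ)]\big|\le C\|\psi'\|_\infty E[A].
\end{equation}
We record three consequences. First, $E[I]=-E[a(H)+\omega]$. Second, for bounded $\psi$,
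\begin{equation}\label{stB}
|E[\psi'(X)]|\le C(n\|\psi\|_\infty+\|\psi'\|_\infty)(E[A]+n^{-2})\le C\mu(\sqrt n\|\psi\|_\infty+\|\psi'\|_\infty).
\end{equation}
Third, suppose that $\|\psi'\|_\infty\le1$ and $|\psi(0)|\le1$. Since $|X^\circ-H|\le\Delta$, $\|X^\circ\|_2\le C$ and $IH=0$,
\begin{equation}\label{stL}
\big|E[\psi'(X)]+\Lambda E[a(H)\psi(H)]+\Lambda\psi(0)E[I]\big|\le C(\mathcal D+\mu).
\end{equation}

\medskip\noindent{\bf Step 2: Comparing $X$ with $H$.}
Apply \eqref{stB} to the function $y\mapsto y-x$ clipped to $[-r,r]$. This gives
\begin{equation}\label{anti}
P(x\in J_r)\le C\mu\sqrt n\,r,\qquad x\in\RR,\quad r\ge n^{-1/2}.
\end{equation}
Proposition \ref{PropDec} with $\Gamma(\cdot)=1\{x\in\cdot\}$ then gives $P(x\in J)\le C\bar\mu$ for every $x$. Thus $P(H=0)\le C\bar\mu$, and the probabilities that $X$ and $H$ lie in a given half-line differ by at most $C\bar\mu$.

Let $\chi(x)=|a(x)|\wedge n^{-1/2}$ for $x>0$, and $\chi(x)=n^{-1/2}$ for $x\le0$. For $0\le t<n^{-1/2}$, the set $\{\chi>t\}$ is a union of two half-lines. Integrating over $t$ and using \eqref{anti}, we get, for $r\ge n^{-1/2}$,
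\begin{equation}\label{chi}
E\Big[\sup_{J_r}\chi\Big]\le E[\chi(H)]+C\bar\mu r\le E[A]+n^{-1/2}P(H=0)+C\bar\mu r\le C\bar\mu r.
\end{equation}
Proposition \ref{PropDec}(b), applied to the supremum of $\chi$ over an interval, yields $E[Z^2\chi(H);\cG]\le C\bar\mu/\sqrt n$. On $\cG$ we have $A\le CZ/\sqrt n$, and $A=|a(H)|$ unless $H=0$. So $A\le CZ\chi(H)$ on $\cG$, and
\begin{equation}\label{Dbd}
\mathcal D\le C\sqrt n\,E[Z^2\chi(H);\cG]+nE[\Delta^2;\cG^c]\le C\bar\mu.
\end{equation}

\medskip\noindent{\bf Step 3: Bounding $\bar\mu$.}
Let $\gamma_1=\sup_{[0,v_1]}g'$. On $[0,v_1]$ put $\psi=\operatorname{sgn}(a)(|a|-n^{-1/2})^+$, and extend $\psi$ by constants. Then $|\psi'|\le\gamma_1\sqrt n\,\chi$ a.e., and $0\le\psi(0)\le\gamma_1$ because $-n^{-1/2}\le a(0)\le g(v^*)$. Moreover $a^2\le a\psi+n^{-1/2}|a|$ on $[0,v_1]$. Applying \eqref{stL} to $\psi/\gamma_1$, and using \eqref{chi} and \eqref{Dbd}, we obtain
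\[
\alpha^2\le C\gamma_1(\mu+\alpha^2)+\mu.
\]
By Assumption \ref{Ass}(iii) we can now fix $v_1$ so that $C\gamma_1\le1/2$. Then $\alpha^2\le3\mu$. On the other hand, $E[I]=-E[a(H)+\omega]$ gives $\mu\le2\alpha+2n^{-1/2}$. Hence $\mu\le C$ and $\mathcal D\le C$.

Next let $\psi(x)$ be $x-x_0$ clipped to $[-b_1/6,b_1/6]$, where $x_0$ is the midpoint of $J^*$. By \eqref{logc} and the monotonicity of $a$, we have $-a\psi\ge b_1|a|/6-1/\Lambda$ on $\RR_+$. Also $\psi(0)=-b_1/6$. So \eqref{stL} gives $\Lambda b_1E[A]\le C$. As $b$ is bounded, we conclude that
\begin{equation}\label{mubd}
\bar\mu+\mathcal D\le C\mu\le\frac C{\sqrt n\,b}.
\end{equation}

\medskip\noindent{\bf Step 4: Assertion (a).}
Let $\Pi$ be the distribution function of $U$, and fix $z\ge0$. Put
\[
\psi(x)=\frac{\Pi(x\wedge z)-\Pi(x)\Pi(z)}{\pi(x)}\quad(x\ge0),\qquad\psi(x)=0\quad(x<0).
\]
Then, for a version of $\psi'$,
\begin{equation}\label{steq}
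\psi'(x)+\Lambda a(x)\psi(x)=1\{x\le z\}-\Pi(z),\qquad x\ge0.
\end{equation}
Monotonicity of $a$ gives $\Lambda|a|\Pi\le\pi$ to the left of $v^*$, and $\Lambda|a|(1-\Pi)\le\pi$ to the right. Since $0\le\psi\le(\Pi\wedge(1-\Pi))/\pi$, it follows that $|\psi'|\le2$. By \eqref{stL} and \eqref{steq},
\begin{equation}\label{almost}
|P(H\le z)-\Pi(z)|\le E|\psi'(X)-\psi'(H)|+C\mu.
\end{equation}

Let $\Gamma(\cdot)\le4$ be the oscillation of $\psi'$ on an interval. Suppose that $z\notin J_r$ and $\sup_{J_r}\chi<n^{-1/2}$. Then $J_r\subset(0,v_1)$, and $\psi'$ is absolutely continuous on $J_r$, with
\[
\psi''=\Lambda g'\psi-\Lambda a\psi'\ge-2\Lambda\sup_{J_r}\chi.
\]
Writing $\int|\psi''|=\int\psi''+2\int(\psi'')^-$, and adding terms that cover the two excluded cases, we have in all cases
\[
\Gamma(J_r)\le\psi'(X+r)-\psi'(X-r)+8(\Lambda r+\sqrt n)\sup_{J_r}\chi+8\cdot1\{z\in J_r\}.
\]
The first difference has expectation at most $C\mu\sqrt n\,r$, by \eqref{stB} applied to $\psi(\cdot+r)-\psi(\cdot-r)$. With \eqref{anti} and \eqref{chi}, this gives $E[\Gamma(J_r)]\le C\mu nr^2$ for $r\ge n^{-1/2}$. Proposition \ref{PropDec} now bounds the right side of \eqref{almost} by $C\mu$. By \eqref{mubd} and Proposition \ref{PropTail}, the bound for $V(\infty)$ follows.

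The probability that a Poisson variable with mean $\lambda q(v)$ is at most $x$ is monotone in $v$. So replacing $h$ by $U$ in \eqref{Qpois} costs at most $d_K(V(\infty),U)$. By Chebyshev's inequality, replacing the Poisson variable by its mean then costs at most
\[
P(U>v_1)+E\Big[1\wedge\frac\lambda{(\lambda q(U)-x)^2};\,U\le v_1\Big]\le\frac C{\sqrt n\,b}.
\]
Here we used $P(U>v_1)\le\mathrm e^{-cn}$, $\pi\le1/b$, and $q'\ge1/2$ on $[0,v_1]$. This proves (a).

\medskip\noindent{\bf Step 5: Assertions (b) and (c).}
By \eqref{logc}, $P(U\in J^*)\ge1/(2\mathrm e)$. Steps 2--4 then give $P(X\in J^*)\ge c$. The first inequality in \eqref{stB}, with $\psi'=1_{J^*}$, yields $E[A]\ge c/(nb)$. If $\rho\le1$, then $a\le0$, so that $2E[I]\ge E[A]-n^{-2}$. Since $E[I^2]\le\mathcal D/n$,
\[
P(V(\infty)=0)\ge P(I>0)\ge\frac{E[I]^2}{E[I^2]}\ge\frac c{\sqrt n\,b}.
\]
As $U$ has no atom at $0$, this proves (b).

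For $K\ge1$, apply \eqref{stL} to $\psi(x)=\operatorname{sgn}(x-v^*)(|x-v^*|-Kb_1)^+$. Here $\psi(0)\le0$, and $-\Lambda a\psi\ge|\psi|/b_1$ on $\RR_+$ by \eqref{logc}. Hence
\[
E[(|H-v^*|-Kb_1)^+]\le b_1\big(P(|X-v^*|>Kb_1)+C\mu\big)\le Cb(\mathrm e^{-K}+\mu).
\]
The same bound holds for $U$ by \eqref{logc}. Use (a) on $[v^*-Kb_1,v^*+Kb_1]$, and use these tail bounds and Proposition \ref{PropTail} outside it. Taking $K=\log(\sqrt n\,b)$ gives the first claim in (c). The second follows from \eqref{Qpois}, because $q$ is $1$-Lipschitz. \qed

\subsection{Proof of Theorem \ref{ThProc}}

We use a standard comparison. Suppose that $x_k=z_k+\int_0^\cdot a(x_k)+L_k\ge0$ for $k=1,2$, where $a$ is nonincreasing, and $L_k$ is continuous, nondecreasing, starts at $0$ and increases only when $x_k=0$. Then, on every interval $[0,t]$,
\begin{equation}\label{lip}
\sup|x_1-x_2|\le2\sup|z_1-z_2|.
\end{equation}
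Indeed, the continuous function $(x_1-z_1)-(x_2-z_2)$ starts at $0$ and cannot increase while it exceeds $\sup|z_1-z_2|$, and the same holds with the indices exchanged. The bound also holds without reflection. Since $\bar a$ is continuous and nonincreasing, Peano's theorem and \eqref{lip} show that the limit equation has a unique pathwise solution.

The hypotheses imply that $\sqrt n\,d_n\to\infty$, $t_n=O(nd_n^2)$ and $a(v_n)=O(d_n/t_n)$. Fix $t>0$, put $r_n=\sqrt{d_n}$, and define
\[
\bar u=(tt_n+1)\wedge\inf\{u:h(u)\ge v_n+r_n\},\qquad
\|\varphi\|_*=\sup_{u\le\bar u+1/n}n\int_{u-1/n}^u|\varphi|.
\]
We may assume that $V(0)<v_n+r_n$. Then $h<v_n+2r_n$ up to time $\bar u+1/n$. On this range Proposition \ref{PropCollapse} applies. By \eqref{hV}, we also have $M=M_v$ there, for $v(s)=V(s-)\wedge(v_n+2r_n)$.

\medskip\noindent{\bf Step 1: An approximate reflected equation.}
Let $y=V(0)+\Theta-\Psi(V(0))$. On $[0,v_n+2r_n]$, both $g'$ and $\Psi'-1$ are uniformly $o(1)$. Convolution with $\kappa$ is bounded for $\|\cdot\|_*$. So Proposition \ref{PropCollapse} gives
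\[
\|y-h\|_*+\|y'\|_*\le o_P(d_n)+o(1)\|h-v_n\|_*+C\|M\|_*.
\]
Since $h$ increases at rate at most $1$,
\[
n\int_u^{u+1/n}h-\frac1n\le h(u)\le n\int_{u-1/n}^uh+\frac1n.
\]
Thus $\sup_{u\le\bar u}|h-y|\le\|y-h\|_*+\|y'\|_*+1/n$. Also $\|h-v_n\|_*\le\sup_{u\le\bar u}|y-v_n|+\|y-h\|_*+\|y'\|_*$. Combining these inequalities,
\begin{equation}\label{err}
\sup_{u\le\bar u}|h-y|\le o_P(d_n)+o(1)\sup_{u\le\bar u}|h-v_n|+C\|M\|_*.
\end{equation}

By \eqref{YNM} and \eqref{Kun}, the supremum of $|Y_v|$ over a unit interval has $L^4$ norm $O(n^{-1/2})$. Hence its supremum over $[0,tt_n+1]$ is $O_P(n^{-1/2}t_n^{1/4})=o_P(d_n)$. Let $N_0$ be $N_v$ with $v\equiv0$. By Doob's inequality, the supremum of $|N_v-N_0|$ over the same interval is $O_P((g_2(v_n+2r_n)t_n/n)^{1/2})=o_P(d_n)$. Integrating $y'=a(h)+I+e$ therefore gives
\begin{equation}\label{approx}
h(u)=V(0)+N_0(u)+\int_0^ua(h)+\int_0^uI+\varepsilon(u),\qquad0\le u\le\bar u,
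\end{equation}
where $\sup|\varepsilon|$ obeys the bound in \eqref{err}.

By the functional central limit theorem, $N_0(t_n\cdot)/d_n\Ra\sigma B$. The constant path $v_n$ solves the reflected equation with input $v_n-a(v_n)u$. Comparing it with \eqref{approx} through \eqref{lip}, we get
\begin{equation}\label{hbd}
\sup_{u\le\bar u}|h-v_n|\le O_P(d_n)+C\|M\|_*.
\end{equation}

\medskip\noindent{\bf Step 2: $\|M\|_*=o_P(d_n)$.}
We have $\|M_v\|_*^p\le n\int_0^{tt_n+2}|M_v|^p$. Using \eqref{Kun} with $p$ large, $\|M\|_*=O_P(n^{\epsilon-1/2})$ for every $\epsilon>0$. By \eqref{hbd}, $\sup_{u\le\bar u}|h-v_n|=o_P(r_n)$. So $\bar u=tt_n+1$ with probability tending to $1$. Furthermore,
\begin{equation}\label{Vh}
h(\phi(s))\le V(s)\le h(\phi(s)-).
\end{equation}
Since $t$ is arbitrary, $|V-v_n|\le r_n$ on $[0,tt_n+2]$ with probability tending to $1$.

We may therefore replace $v(s)$ by $V(s-)$ clipped to $[v_n-r_n,v_n+r_n]$. The integrand of $M_v(u)-M_{v_n}(u)$ is then supported on the deterministic set
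\[
\{|s+v_n-u|\le r_n\}\cup\{|s+v_n+S-u|\le r_n\}\cup\{|T-v_n|\le r_n,\ 0\le u-s-v_n<S\}.
\]
This set has $ds\times\PP$-measure $O(r_n)$. The same moment argument gives $\|M_v-M_{v_n}\|_*=O_P(n^\epsilon\sqrt{r_n/n})$, which is $o_P(d_n)$ for $\epsilon<1/8$.

Finally, $\lambda M_{v_n}$ is a difference of two compensated Poisson processes with rates at most $\lambda$, counting service starts and completions. As for $Y_v$, the supremum of $|M_{v_n}|$ over $[0,tt_n+2]$ is $O_P(n^{-1/2}t_n^{1/4})=o_P(d_n)$.

\medskip\noindent{\bf Step 3: Conclusion.}
By \eqref{hbd}, $(h(t_n\cdot)-v_n)/d_n$ is stochastically bounded, and $\sup|\varepsilon|=o_P(d_n)$. In the scaled version of \eqref{approx} we may thus replace the drift by $\bar a$, at a cost of $o_P(1)$. If $v_n/d_n\to\infty$, then $I$ vanishes on the whole interval with probability tending to $1$. By \eqref{lip}, $(h(t_n\cdot)-v_n)/d_n\Ra\widehat V$. The limit is continuous, so \eqref{Vh} gives the same limit for $V$.

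For the queue, let $\mathcal Q(s_1,s_2,u)$ count the arrivals in $(s_1,s_2]$ with $s+T>u$. Then $Q(u)=\mathcal Q(u-h(u),u,u)$ for $u\ge V(0)$. The process $\mathcal Q(u-v_n,u,u)$ is an infinite-server queue, and it is uniformly within $o_P(nd_n)$ of its mean by the argument used for $M_{v_n}$. The difference between the two is a count with $s_2-s_1\le r_n$. Such counts are Poisson and monotone in each argument, and their means are $\lambda$-Lipschitz. A union bound over a grid of mesh $1/n$ shows that they are uniformly within $O_P(n^\epsilon\sqrt{nr_n})=o_P(nd_n)$ of their means. Hence $Q=\lambda q(h)+o_P(nd_n)$ uniformly on $[1,tt_n]$. Since $q'(0+)=1$, the claim follows. \qed

\subsection{Proofs of the Corollaries}

\begin{proof}[Proof of Corollary \ref{CorOrder}]
We have $v^*\to0$. For fixed $K$, $|a|=o(n^{-1/2})$ on $[v^*,v^*+K/\sqrt n]$, and so $b\ge(1-o(1))K/\sqrt n$. By \eqref{logc}, $U\le v^*+O_P(b)$. Since $\pi\le1/b$ and $\pi$ is nondecreasing on $[0,v^*]$, we have $P(U\le\epsilon(v^*\vee b))\le\epsilon$. Now apply Theorem \ref{ThStat}(a), noting that $b\to0$ and $q(v)\sim v$ as $v\downarrow0$.
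\end{proof}

\begin{proof}[Proof of Corollary \ref{CorPC}]
Assumption \ref{Ass} holds, $g'(v)=\theta^2v\mathrm e^{-\theta v}$, and $\Lambda\sim n$. In the three cases substitute, respectively,
\[
v=\frac x{n(1-\rho)},\qquad v=n^{-1/3}x,\qquad v=v^*+\frac x{\sqrt{ng'(v^*)}}.
\]
Up to an additive constant, the exponent in \eqref{pi} converges to $-x$, to $-\gamma x-\theta^2x^3/6$, and to $-x^2/2$. In the last case we use $v^*\sim\sqrt{2(\rho-1)}/\theta$ and $n(v^*)^3\to\infty$. Concavity justifies dominated convergence, and Theorem \ref{ThStat}(a) transfers the limits to $Q(\infty)$. If $\rho=1-\beta/\sqrt n$, then $\lambda q(v^*)=x^*n^{3/4}+O(\sqrt n)$. If $\rho=1$, then $b\asymp n^{-1/3}$, and the last claim follows from Theorem \ref{ThStat}(a) and (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorGauss}]
Write $1-\mathrm e^{-S}=\Phi(Z_1)$ and $1-\mathrm e^{-\theta T}=\Phi(Z_2)$, where $Z_1,Z_2$ are standard normal with correlation $r$, and $\Phi$ is their distribution function. Let $E_z$ denote expectation given $Z_2=z$. The conditional law of $S$ increases with $z$ in the likelihood-ratio order, and so does its size-biased version. Thus $E_z[S^p]/E_z[S]$ is nondecreasing in $z$ for $p\ge1$, which gives Assumption \ref{Ass}(ii).

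Since $S/(1+S)\le\Phi(Z_1)\le S$, the Cauchy--Schwarz inequality gives $E_z[S]^2\le E_z[\Phi(Z_1)]\,E_z[S+S^2]$. Hence, for $z\le0$,
\[
E_z[S]\asymp E_z[\Phi(Z_1)]=\Phi\big(rz/\sqrt{2-r^2}\big).
\]
As $\log\Phi(z)\sim-z^2/2$ for $z\to-\infty$, we obtain $g'(v)=v^{k-1+o(1)}$ with $k=2/(2-r^2)>1$. This gives (iii).

By \eqref{logc}, $v^*+b$ equals $n^{-1/(k+1)+o(1)}$ when $\rho=1$, and $n^{-1/(2k)+o(1)}$ when $\beta<0$. Now apply Corollary \ref{CorOrder}.
\end{proof}

\section{Proofs of Supporting Results}\label{secSupport}

\subsection{Proof of Proposition \ref{PropCollapse}}

Differentiating $\Theta$ gives
\[
\Theta'(u)=\EE[h(u)\wedge T-h(u-S)\wedge T]-g(h(u))+\ell(u).
\]
By \eqref{bal}, this equals $a(h)+I+e$.

For the inequality we use Stone's decomposition of the renewal measure \cite{Stone}; see also \cite{Sg}. It implies that if $G$ is spread out, with mean $1$ and a finite fifth moment, then $\nu=\sum_{j\ge0}G^{*j}-\mathrm{Leb}|_{\RR_+}$ is a finite signed measure with $\int(1+y)|\nu|(dy)<\infty$.

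Let $w=h-G*h$ and $\bar h(u)=\EE\int_{u-S}^uh$, so that $\bar h'=w$. Since $\nu*(\delta_0-G)=\delta_0-\PP(S>y)dy$, we have $\nu*w=h-\bar h$. Consequently
\begin{equation}\label{incr}
|h(u)-h(u-x)|\le K_x*|w|(u),\qquad K_x:=|\nu|+|\nu|*\delta_x+\mathrm{Leb}|_{[0,x]},
\end{equation}
and $\int(1+y)K_x(dy)\le C(1+x)^2$.

Rewrite \eqref{bal} as $w=z+I$, where
\[
z(u)=a(0)-\ell(u)+\EE\big[(h(u)-T)^+-(h(u-S)-T)^+\big]+e(u).
\]
If $I(u)>0$, then $h(u)=0$, so that $z(u)\le w(u)\le0$. Therefore $|w|\vee I\le|z|$ everywhere.

Let $k(x)=\operatorname*{ess\,sup}_{v\le\bar v}f(v)\PP(S>x\mid T=v)$. Assumption \ref{Ass}(ii) gives $k(x)\le C\min\{1,x^{-5}\sup_{[0,\bar v]}g'\}$. Put $\mathsf k(dx)=k(x)dx+\PP(S\in dx,T\le\bar v)$ and $\zeta=|a(h)|+|e|$. Since $a(0)-g(h)=a(h)$,
\[
|z(u)|\le\zeta(u)+\int|h(u)-h(u-x)|\,\mathsf k(dx)\le\zeta(u)+\mathcal K*|w|(u),\qquad\mathcal K:=\int K_x\,\mathsf k(dx).
\]
By Assumption \ref{Ass}(iii) and dominated convergence, $\int(1+x)^2\mathsf k(dx)\to0$ as $\bar v\to0$. Choose $\bar v$ so that $\int(1+y)\mathcal K(dy)\le1/2$. The weight $1+y$ is submultiplicative, so $\mathcal R=\sum_{j\ge0}\mathcal K^{*j}$ satisfies $\int(1+y)\mathcal R(dy)\le2$. As $w$ is bounded, iteration gives $|w|\vee I\le\mathcal R*\zeta$.

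Finally,
\[
|\Theta(u)-\Psi(h(u))|\le\int_0^\infty\Big(\PP(S>y)+\int_y^\infty k\Big)|h(u)-h(u-y)|\,dy.
\]
The function in parentheses is integrable against $(1+y)^2$. So \eqref{incr} completes the proof. \qed

\subsection{Proof of Proposition \ref{PropTail}}

If $h(0)\ge y$, then at time $0$ all servers are occupied by customers who arrived by time $-y$. The number of such customers still present is dominated by a Poisson variable with mean $\lambda E[(S+T-y)^+]\le Cn/y$. Hence
\begin{equation}\label{crude}
P(h\ge y)\le(C/y)^n,\qquad y>0.
\end{equation}

Let $\delta=\EE[S\wedge(v_1-T)^+]/5\in(0,1/5]$ and take $\epsilon_0\le\delta$. By \eqref{crude} and the Borel--Cantelli lemma, $h(-j\delta)-j\delta^2$ attains its maximum over the integers $j\ge0$. Let $u=-j\delta$ be a maximizer. Since $h$ increases at rate at most $1$, maximality gives
\[
h(u-x)\le h(u)+\delta x+2\delta,\qquad x\ge0.
\]
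So the left side of \eqref{bal} at $u$ is at least $-3\delta$.

Suppose that $h(0)>v_1$. Then $h(u)>v_1+j\delta^2$, so $I(u)=0$. Moreover $h(u-x)\ge v_1-x$, so $\ell(u)\ge5\delta$. As $a(0)\le\delta$, equation \eqref{bal} forces $M(u)\ge\delta$. Therefore
\[
P(h>v_1)\le\sum_{j\ge0}\min\{P(M\ge\delta),\,P(h\ge j\delta^2)\}.
\]
The number in service $Z'\le n$ is the Poisson integral of a predictable indicator, with compensator $C'=Z'-\lambda M$. Thus $E[\exp(sZ'-(\mathrm e^s-1)C')]\le1$. On $\{M\ge\delta\}$ and for $0<s\le1$, the exponent is at least $s\lambda\delta-s^2n$. Taking $s=\delta/4$ gives $P(M\ge\delta)\le\mathrm e^{-n\delta^2/16}$.

Use this bound for the first $O(\delta^{-2})$ terms of the sum, and \eqref{crude} for the rest. It follows that $P(h>v_1)$ is exponentially small in $n$. By \eqref{crude} again, so is $E[((h-v_1)^+)^2]$. \qed

\subsection{Proof of Proposition \ref{PropDec}}

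Let $B_0=(-1,0]$ and $B_j=(-2^j,-2^{j-1}]$ for $j\ge1$, and let $N^j$ be the increment of $N_v$ over $B_j$. By \eqref{Psi}, for $x\in[0,v_1]$,
\[
|\Psi(x)-\Psi(v^*)-p_*(x-v^*)|\le C|g(x)-g(v^*)|\le C|a(x)|.
\]
With Proposition \ref{PropCollapse}, this bounds $|X^\circ-H|$. By \eqref{dX},
\[
|X(0)-X(-2^j)|\le C4^j\Big(\int_0^\infty\frac{(|a(H)|+I+|\omega|)(-y)}{(1+y)^2}\,dy+\sum_{i\ge0}4^{-i}|N^i|\Big).
\]
Let $\kappa'=(\delta_0+\kappa)*(\delta_0+(1+y)^{-2}dy)$, which satisfies $\kappa'([y,\infty))\le C/(1+y)$. Bounding $I$ by Proposition \ref{PropCollapse}, we obtain
\begin{equation}\label{master}
\Delta+\sup_j4^{-j}|X(0)-X(-2^j)|\le C\Big(\kappa'*(|a(H)|+|\omega|+|M_v|)(0)+|Y_v(0)|+\sum_j4^{-j}|N^j|+\eta\Big).
\end{equation}

Split each Poisson integral according to whether $S>n^{1/4}$. Let $R$ be the expression in parentheses in \eqref{master}, with only the parts $S>n^{1/4}$ retained. We have $E[S^3;S>n^{1/4}]\le Cn^{-1/2}$ and $E[\eta^2]\le Cn^{-2}$. The $L^2$ isometry, Minkowski's inequality and stationarity therefore give
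\begin{equation}\label{Rbd}
nE[R^2]\le C(\alpha^2+n^{-1/2})\le C\bar\mu.
\end{equation}

Let $M_j$, $Y_j$ and $N_j$ be the contributions to $M_v$, $Y_v(0)$ and $N^j$ from points with $s\in B_j$ and $S\le n^{1/4}$. Put
\[
\mathcal E_j=\sqrt n\,\big(\kappa'*|M_j|(0)+|Y_j|+4^{-j}|N_j|\big).
\]
We claim that, for every $p\ge2$,
\begin{equation}\label{Ej}
E[\mathcal E_j^p\mid\cF_{-2^j}]^{1/p}\le C_p2^{-j}.
\end{equation}
We check the three terms using \eqref{Kun} and $v\le1$. All norms below are conditional $L^p$ norms.
\begin{itemize}
\item The norm of $N_j$ is at most $C_p2^{j/2}n^{-1/2}$.
\item The integrand of $Y_j$ is at most $S1\{s\in B_j,\ 2^{j-1}-1<S\le n^{1/4}\}$. Its squared $L^2(ds\times\PP)$ norm is at most $C4^{-j}$, and it vanishes unless $2^j\le Cn^{1/4}$. So the norm of $Y_j$ is at most $C_p2^{-j}n^{-1/2}$.
\item The norm of $M_j(-y)$ is always at most $C_pn^{-1/2}$. If $y\le2^{j-2}$, its integrand is at most $1\{s\in B_j,\ 2^{j-2}-1<S\le n^{1/4}\}$, and the bound improves by a factor $C2^{-j}$ in the same way. The remaining values of $y$ have $\kappa'$-mass at most $C2^{-j}$.
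\end{itemize}
This proves \eqref{Ej}.

Set $Z_j=2^{j/2}\mathcal E_j+1\{j=0\}$. By \eqref{Ej}, $Z_j\to0$ a.s., so $Z=\max_jZ_j\ge1$ is attained. The right side of \eqref{master} is at most $C(R+Z/\sqrt n)$. Let $\cG=\{R\le Z/\sqrt n\}$. On $\cG^c$ we have $R>n^{-1/2}$ and $\Delta\le CR$, so \eqref{Rbd} gives (a).

For (b), consider the event $\cG\cap\{Z=Z_j,\ m\le Z_j<m+1\}$, where $m\ge1$ is an integer. On it, \eqref{master} gives
\[
J\subset[X(-2^j)-r_{jm},\,X(-2^j)+r_{jm}],\qquad r_{jm}=C4^j(m+1)/\sqrt n.
\]
The variable $X(-2^j)$ has the law of $X$, and is measurable with respect to $\cF_{-2^j}\vee\sigma(\eta)$. Given that $\sigma$-field, \eqref{Ej} with $p=10$ bounds the probability of $\{Z_j\ge m\}$ by $C2^{-5j}m^{-10}$. Hence
\[
E[Z^2\Gamma(J);\cG]\le C\sum_{j\ge0}\sum_{m\ge1}(m+1)^2\,2^{-5j}m^{-10}\,Knr_{jm}^2
\le CK\sum_{j\ge0}2^{-j}\sum_{m\ge1}m^{-6}\le CK.
\]
This proves (b). \qed

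\begin{thebibliography}{99}

\bibitem{App} D. Applebaum. {\em L\'evy Processes and Stochastic Calculus}, 2nd ed. Cambridge University Press, 2009.

\bibitem{BH} F. Baccelli and G. Hebuterne. On queues with impatient customers. In {\em Performance '81}, North-Holland, 1981, 159--179.

\bibitem{BDF} A. Braverman, J. G. Dai and J. Feng. Stein's method for steady-state diffusion approximations: an introduction through the Erlang-A and Erlang-C models. {\em Stoch. Syst.} 6 (2016), 301--366.

\bibitem{CGS} L. H. Y. Chen, L. Goldstein and Q.-M. Shao. {\em Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{GMR} O. Garnett, A. Mandelbaum and M. Reiman. Designing a call center with impatient customers. {\em Manuf. Serv. Oper. Manag.} 4 (2002), 208--227.

\bibitem{GPF} D. Goldsztajn, F. Paganini and A. Ferragut. Measure-valued fluid limits for partial service queues with correlated patience and service times. arXiv:2608.23756, 2026.

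\bibitem{HW} S. Halfin and W. Whitt. Heavy-traffic limits for queues with many exponential servers. {\em Oper. Res.} 29 (1981), 567--588.

\bibitem{He} S. He. Diffusion approximation for efficiency-driven queues: a space-time scaling approach. arXiv:1506.06309, 2015.

\bibitem{HG} J. Huang and I. Gurvich. Beyond heavy-traffic regimes: universal bounds and controls for the single-server queue. {\em Oper. Res.} 66 (2018), 1168--1188.

\bibitem{SFDE} {\em Infinite-delay SFDE limit of many-server queues with positively dependent service and patience times.} Preprint, arXiv:2612.35326, 2026.

\bibitem{Reed} J. Reed. The $G/GI/N$ queue in the Halfin--Whitt regime. {\em Ann. Appl. Probab.} 19 (2009), 2211--2269.

\bibitem{Sg} M. S. Sgibnev. Stone's decomposition of the renewal measure via Banach-algebraic techniques. {\em Proc. Amer. Math. Soc.} 130 (2002), 2425--2430.

\bibitem{Stone} C. Stone. On absolutely continuous components and renewal theory. {\em Ann. Math. Statist.} 37 (1966), 271--275.

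\bibitem{WBP} C. Wu, A. Bassamboo and O. Perry. Service system with dependent service and patience times. {\em Management Sci.} 65 (2019), 1151--1172.

\bibitem{YP} L. Yu and O. Perry. Many-server heavy-traffic limits for queueing systems with perfectly correlated service and patience times. {\em Math. Oper. Res.}, doi:10.1287/moor.2022.1300; arXiv:2008.12890.

\bibitem{ZM} S. Zeltyn and A. Mandelbaum. Call centers with impatient customers: many-server asymptotics of the $M/M/n+G$ queue. {\em Queueing Syst.} 51 (2005), 361--402.

\end{thebibliography}

\end{document}
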